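\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PP}{\mathbb P}
\newcommand{\GM}{{\rm GM}}
\newcommand{\FS}{{\rm FS}}

\begin{document}

\title{Strongly guessing models without virtual models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{guessing models, approachability ideal, side conditions, supercompact cardinals}
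\subjclass[2020]{03E35, 03E55, 03E05}

\begin{abstract}
Mohammadpour and Veli\v{c}kovi\'c forced $\GM(\omega_2,\omega_1)$ and $\FS(\omega_2,\omega_1)$ from a supercompact cardinal with an inaccessible above it, and $\GM^+(\omega_3,\omega_1)$ from two supercompact cardinals. We give a short, self-contained proof of their theorem from the same hypotheses. Our side conditions are plain sets, which are projected to level $\alpha$ by intersecting with $V_\alpha$. Neither virtual models nor decorations are used.
\end{abstract}

\maketitle

\section*{Introduction}

Guessing models were isolated by Viale and Wei\ss~\cite{VW} in order to express the principle ${\rm ISP}(\kappa)$ of \cite{W}, a form of supercompactness that makes sense at accessible cardinals; see also \cite{V}. They are closely tied to Shelah's approachability ideal, because a guessing model $M$ of size $\omega_1$ contains no sequence witnessing that $M\cap\omega_2$ is approachable. Answering a question from \cite{Sh}, Mitchell \cite{Mi09} built a model in which $I[\omega_2]$ contains no stationary set of ordinals of cofinality $\omega_1$. Gilton and Krueger \cite{GK} later gave another account of his theorem.

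Mohammadpour and Veli\v{c}kovi\'c \cite{MV} introduced a principle $\GM^+(\omega_3,\omega_1)$ which implies ${\rm ISP}(\omega_2)$, ${\rm ISP}(\omega_3)$ and the conclusion of Mitchell's theorem, and they forced it from two supercompact cardinals $\kappa<\lambda$. Their conditions carry a finite chain of models at each of many levels $\alpha<\lambda$. To move between levels they use the virtual models of \cite{Ve}: a model is projected to level $\alpha$ by collapsing its Skolem hull with $V_\alpha$. Much of their proof is spent on these projections, on the resulting isomorphism and membership relations, and on versions of the forcing computed in nonstandard hulls. The only other proof we know, that of the stronger theorem in \cite{MV2}, is built on the same theory.

The purpose of this paper is to prove the theorem of \cite{MV} without that theory. The argument is shorter for four reasons.
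\begin{enumerate}
\item An uncountable model is replaced by a subset of $V_\lambda$ labelled with two ordinals, and a countable model by a hereditarily countable set of such objects. Projection is intersection with $V_\alpha$. One elementary lemma (Lemma~\ref{basic}) contains all the algebra we need.
\item Chains are required only at levels of cofinality at most $\omega$. As a result, a single use of elementarity shows that the trace of a condition on a countable model is a condition (Lemma~\ref{countable}).
\item There are no decorations. Continuity of the generic chains at cofinality $\omega_1$ follows from a counting argument (Proposition~\ref{generic-chain}).
\item The approximation property is proved once, directly, without an analysis of quotient forcings (Proposition~\ref{approx}).
\end{enumerate}

The overall plan remains that of \cite{MV}. From there we take the use of Magidor models, the idea of a chain at each level, the notions of activity and meet, and the lifting of a side condition to the next ordinal of a countable model. That decorations can be omitted is also indicated, with a sketch, in \cite[\S 3]{MV}. The treatment of a single chain in Lemmas~\ref{gaps} and~\ref{amalgam} adapts Neeman's residue and amalgamation arguments \cite{N}. Strong genericity and its connection with approximation are due to Mitchell \cite{Mi05,Mi09}, and Proposition~\ref{approx} follows the pattern of his argument and of Cox and Krueger \cite{CK}. We prove all of these facts in the form needed here. Apart from standard forcing theory, we quote only Magidor's characterization of supercompactness.

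In \S 1 we recall the definitions and state the theorem. The side conditions and their chains are the subject of \S 2. The forcing is defined and analyzed in \S 3, and in \S 4 we find the guessing models.

\section{Preliminaries}

All models are $\in$-models of ZFC without the power set axiom. For regular uncountable $\tau$, a family $\mathcal S\subseteq\mathcal P_\tau(X)$ is \emph{stationary} if for each $F:[X]^{<\omega}\to X$ some $A\in\mathcal S$ with $A\cap\tau\in\tau$ is closed under $F$. We say ``guessing'' for ``$\omega_1$-guessing''.

\begin{definition}
A model $M$ is \emph{guessing} if the following holds for all $d\in M$ and $x\subseteq d\cap M$: if $x\cap a\in M$ for every countable $a\in M$ with $a\subseteq M$, then $x=g\cap M$ for some $g\in M$.

A model of size $\omega_2$ is \emph{strongly guessing} if it is the union of an increasing chain $(M_\xi:\xi<\omega_2)$ of guessing models of size $\omega_1$ such that $M_\xi=\bigcup_{\eta<\xi}M_\eta$ whenever $\cof(\xi)=\omega_1$.
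\end{definition}

\begin{definition}[\cite{MV}]\leavevmode
\begin{enumerate}
\item $\GM(\omega_2,\omega_1)$: for all large regular $\theta$, the guessing elementary submodels of $H_\theta$ form a stationary subset of $\mathcal P_{\omega_2}(H_\theta)$.
\item $\FS(\omega_2,\omega_1)$: for each $X\in H_{\omega_3}$ there is a family $\mathcal G$ of guessing models of size $\omega_1$, each having $X$ as an element, such that $\{M\cap\omega_2:M\in\mathcal G\}$ is an $\omega_1$-closed unbounded subset of $\omega_2$.
\item $\GM^+(\omega_3,\omega_1)$: for all large regular $\theta$, the strongly guessing elementary submodels of $H_\theta$ form a stationary subset of $\mathcal P_{\omega_3}(H_\theta)$.
\end{enumerate}
\end{definition}

The result to be proved is the following.

\begin{theorem}[Mohammadpour--Veli\v{c}kovi\'c]\label{main}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be inaccessible. Some forcing preserves $\omega_1$, makes $\kappa=\omega_2$ and $\lambda=\omega_3$, and forces $\GM(\omega_2,\omega_1)$ and $\FS(\omega_2,\omega_1)$. If $\lambda$ is supercompact, it also forces $\GM^+(\omega_3,\omega_1)$.
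\end{theorem}

Let $U$ be an inner model. Following Hamkins \cite{H}, we say that $(U,V)$ has the \emph{approximation property} if a subset $X$ of an element of $U$ belongs to $U$ whenever $X\cap a\in U$ for all $a\in U$ that are countable in $U$. It suffices to check this for sets of ordinals. Our guessing models will come from the following well-known criterion.

\begin{lemma}\label{criterion}
Suppose $(U,V)$ has the approximation property and $\bar\theta$ is a regular uncountable cardinal of $U$. If $M$ is an elementary submodel of a transitive model and $M$ is isomorphic to $H_{\bar\theta}^U$, then $M$ is guessing.
\end{lemma}

\begin{proof}
Let $\pi:M\to H^U_{\bar\theta}$ be the isomorphism, and let $x\subseteq d\cap M$ be as in the definition. Suppose $\bar a\in U$ is a subset of $\pi(d)$ that is countable in $U$. Then $\bar a$ and an enumeration of it lie in $H^U_{\bar\theta}$, so $a=\pi^{-1}(\bar a)$ is a countable subset of $M$. Hence $\pi[x]\cap\bar a=\pi(x\cap a)\in U$. It follows that $\pi[x]\in U$, so $\pi[x]\in H^U_{\bar\theta}$. Take $g=\pi^{-1}(\pi[x])$.
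\end{proof}

\begin{definition}
Let $\tau$ be inaccessible and $\theta>\tau$ regular. A model $N\prec H_\theta$ is \emph{$\tau$-Magidor} if $\tau\in N$, $|N|<\tau$, $N\cap\tau\in\tau$, and the transitive collapse of $N$ is $H_{\bar\theta}$ for some regular $\bar\theta$.
\end{definition}

In this situation $\bar\tau=N\cap\tau$ is the critical point of the inverse of the collapse. So $\bar\tau$ is inaccessible, $N\cap V_\tau=V_{\bar\tau}$, and every subset of $N$ of size less than $\bar\tau$ belongs to $N$. If $\theta'>\tau$ is regular and $H_{\theta'}\in N$, then $N\cap H_{\theta'}\prec H_{\theta'}$ is again $\tau$-Magidor.

\begin{theorem}[Magidor \cite{Ma}]\label{magidor}
If $\tau$ is supercompact, $\gamma>\tau$ and $b\in V_\gamma$, then for some $\bar\tau<\bar\gamma<\tau$ there is an elementary $j:V_{\bar\gamma}\to V_\gamma$ with critical point $\bar\tau$ such that $j(\bar\tau)=\tau$ and $b$ is in the range of $j$.
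\end{theorem}

Given a regular $\theta>\tau$ and $F:[H_\theta]^{<\omega}\to H_\theta$, apply this with $\gamma$ large and $b=(\theta,F)$, and intersect the range of $j$ with $H_\theta$. The result is a $\tau$-Magidor $N\prec H_\theta$ closed under $F$. We can also put any finitely many given elements of $H_\theta$ into $N$.

Finally, we recall two standard facts. Let $\theta$ be regular, $\mathbb Q\in N\prec H_\theta$, and let $G$ be $V$-generic over $\mathbb Q$, so that $N[G]\prec H_\theta[G]=H_\theta^{V[G]}$.
\begin{enumerate}
\item[(F1)] Suppose $N$ collapses to $H_{\bar\theta}$, with $\bar\theta$ regular, and $H=G\cap N$ is $V$-generic over $\mathbb Q\cap N$. Then the inverse of the collapse lifts to an isomorphism from $H_{\bar\theta}^{V[H]}$ onto $N[G]$. Moreover, $\bar\theta$ is regular in $V[H]$, and $N[G]$ has the same ordinals as $N$.
\item[(F2)] For each name $\dot F$ for a function $[H_\theta[G]]^{<\omega}\to H_\theta[G]$ there is $F:[H_\theta]^{<\omega}\to H_\theta$ in $V$ such that $N[G]$ is closed under $\dot F^G$ whenever $N$ is closed under $F$. (Let $F$ choose names for the values of $\dot F$.)
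\end{enumerate}

\section{Nodes and Chains}

From now on $\kappa$ is supercompact, $\lambda>\kappa$ is inaccessible, and ``Magidor'' means $\kappa$-Magidor.

\begin{definition}
A \emph{large node} is a triple $y=(\delta_y,\nu_y,x_y)$, where $\delta_y\le\nu_y<\kappa$ are ordinals, $x_y\subseteq V_\lambda$ and $|x_y|\le\nu_y$.
\end{definition}

We regard large nodes as atoms, and close the collection of them under the formation of countable sets. For $z$ in this closure, let $L(z)$ be the countable set of large nodes occurring in $z$, with $L(y)=\{y\}$ for large $y$. Put
\[
\supp(z)=\bigcup\{x_y:y\in L(z)\},\qquad \hgt(z)=\min\{\alpha:\supp(z)\subseteq V_\alpha\}.
\]
The support has size less than $\kappa$, so the \emph{height} $\hgt(z)$ is less than $\lambda$. We need one relation and three operations. In their definitions $y$ is a large node and $M$ is a countable set.
\begin{itemize}
\item $z\lhd M$ means $z\in M$, and $z\lhd y$ means that $\supp(z)\subseteq x_y$ and $\nu_w<\delta_y$ for all $w\in L(z)$.
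\item For $\alpha\le\lambda$, the \emph{restriction} to $\alpha$ is given by $y\rest\alpha=(\delta_y,\nu_y,x_y\cap V_\alpha)$ and $M\rest\alpha=\{z\rest\alpha:z\in M\}$.
\item The \emph{meet} of $M$ and $y$ is $M\wedge y=\{z\in M:z\lhd y\}$.
\item $z|y=z\rest\beta$, where $\beta\le\lambda$ is largest such that $\supp(z)\cap V_\beta\subseteq x_y$.
\end{itemize}
Clearly $\supp(z\rest\alpha)=\supp(z)\cap V_\alpha$ and $(z\rest\alpha)\rest\beta=z\rest\min(\alpha,\beta)$. It follows that
\begin{equation}\label{trunc}
(z|y)\rest\alpha=(z\rest\alpha)|(y\rest\alpha).
\end{equation}

\begin{definition}\label{small}
By recursion, a \emph{node} is a large node or a small node, and a \emph{small node} is a countable set $M$ of nodes such that:
\begin{enumerate}
\item[(a)] $K\subseteq M$ for each small $K\in M$;
\item[(b)] $z|y\in M$ whenever $z,y\in M$ and $y$ is large;
\item[(c)] $K\wedge y\in M$ whenever $K\in M$ is small and $y\in K$ is large.
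\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
Let $z,w,v$ be nodes, $M$ a small node, $y\in M$ large, and $\alpha\le\lambda$.
\begin{enumerate}
\item If $z\lhd w\lhd v$, then $z\lhd v$, except possibly when $w$ is large and $v$ is small. The relation $\lhd$ has no cycles.
\item If $z\lhd w$, then $\supp(z)\subseteq\supp(w)$ and $z\rest\alpha\lhd w\rest\alpha$.
\item $M\wedge y\lhd y$, and $z\lhd M\wedge y$ if and only if $z\lhd M$ and $z\lhd y$. If $v\lhd M\wedge y$ is large, then $(M\wedge y)\wedge v=M\wedge v$.
\item $(M\wedge y)\rest\alpha=(M\rest\alpha)\wedge(y\rest\alpha)$.
\item $M\wedge y$ and $z\rest\alpha$ are nodes.
\item If $\cof(\alpha)>\omega$ and $z\rest\beta\in M\rest\beta$ for all $\beta<\alpha$, then $z\rest\alpha\in M\rest\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transitivity in (1) follows from the definition if $v$ is large, and from (a) if $w$ and $v$ are small. So a cycle through a large node $v$ would give $v\lhd v$, contrary to $\delta_v\le\nu_v$. A cycle of small nodes contradicts foundation. Items (2) and (3) are immediate.

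In (4), the inclusion from left to right follows from (2). Conversely, suppose $z\in M$ and $z\rest\alpha\lhd y\rest\alpha$. Then $z|y\in M\wedge y$ by (b), and $(z|y)\rest\alpha=z\rest\alpha$.

For (5), note that if a node is $\lhd y$, then so are its restrictions and, if it is small, its elements and subsets. Thus $M\wedge y$ inherits (a)--(c) from $M$. That restrictions are nodes is proved by induction: (a) is clearly preserved, (b) is preserved by \eqref{trunc}, and (c) by (4).

For (6), since $M$ is countable, a single $z'\in M$ satisfies $z'\rest\beta=z\rest\beta$ for cofinally many, hence all, $\beta<\alpha$. We check by induction on $z$ that this implies $z'\rest\alpha=z\rest\alpha$. For large $z$ this is clear. For small $z$, the same counting argument matches each element of $z$ with an element of $z'$ having the same restrictions below $\alpha$, and conversely. The induction hypothesis applies to these pairs.
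\end{proof}

Models give rise to nodes as follows. If $N\prec H_\theta$ is Magidor, where either $\theta=\lambda$ or $\lambda\in N$, let
\[
N^*=(N\cap\kappa,\ |N\cap V_\lambda|,\ N\cap V_\lambda).
\]
This large node is unchanged when $N$ is replaced by the Magidor model $N\cap H_\lambda$. By a \emph{countable model} we shall mean a countable $M\prec H_\chi$ with $\kappa,\lambda\in M$, for some regular $\chi>\lambda$. For such $M$, let $M^*$ be the set of nodes that belong to $M$. By elementarity and Lemma~\ref{basic}(5), $M^*$ is a small node.

\begin{lemma}\label{inN}
Let $N\prec H_\theta$ be Magidor, $\alpha\le\lambda$, and let $y$ be a large node of the form $(N\cap\kappa,\nu,N\cap V_\alpha)$. For every node $z$, we have $z\lhd y$ if and only if $z\in N$ and $\hgt(z)\le\alpha$.
\end{lemma}

\begin{proof}
A set of size less than $N\cap\kappa$ belongs to $N$ if and only if it is included in $N$. This gives the statement for large $z$, and the rest follows by induction.
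\end{proof}

\begin{definition}
A node $z$ is \emph{active} at $\alpha$ if $\hgt(z\rest\alpha)=\alpha$. We write $a(z)$ for the set of such $\alpha$. The set $E$ of \emph{levels} consists of $0$, the successor ordinals below $\lambda$, and the ordinals below $\lambda$ of cofinality $\omega$.
\end{definition}

The set $a(z)$ is closed, contains $0$, and has maximum $\hgt(z)$. If $z\lhd w$, then $a(z)\subseteq a(w)$.

\begin{definition}\label{chain}
Let $\alpha\in E$. An \emph{$\alpha$-chain} is a finite, possibly empty, set $s$ of nodes of height $\alpha$ such that:
\begin{enumerate}
\item[(i)] $s$ can be listed as $z_0\lhd z_1\lhd\dots\lhd z_n$;
\item[(ii)] if $y,K\in s$, $y$ is large, $K$ is small, $y\lhd K$ and $\hgt(K\wedge y)=\alpha$, then $K\wedge y\in s$;
\item[(iii)] each large node of $s$ equals $N^*\rest\alpha$ for some Magidor $N\prec H_\lambda$.
\end{enumerate}
\end{definition}

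We write $<$ for the order of the list in (i), and use the following consequences of Lemma~\ref{basic} without comment. For $z,w\in s$, if $z\lhd w$ then $z<w$. Conversely, $z<w$ implies $z\lhd w$ provided that $w$ is large or no large node lies strictly between $z$ and $w$. A meet $K\wedge y$ as in (ii) has height $\alpha$ as soon as $z\lhd K\wedge y$ for some $z$ of height $\alpha$.

\begin{remark}\label{last}
Given (i), it suffices to verify (ii) when $y$ is the last large node before $K$. Indeed, let $y$ be that node and let $v\lhd K$ be an earlier large node. Then $v\lhd K\wedge y$, so $K\wedge y$ is in $s$ and precedes $K$. Since $K\wedge v=(K\wedge y)\wedge v$, we can argue by induction on the position of $K$.
\end{remark}

For an $\alpha$-chain $s$ and $w\in s$, let $s_w=\{z\in s:z\lhd w\}$. If $w$ is small, we define a \emph{gap} $\Gamma_y$ for each large $y\in s_w$ by
\[
\Gamma_y=\begin{cases}\{z\in s: w\wedge y\le z<y\}&\text{if }w\wedge y\in s,\\ \{z\in s:z<y\}&\text{otherwise.}\end{cases}
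\]
There is one more gap, $\Gamma_\infty=\{z\in s:w\le z\}$, and we put $w\wedge\infty=w$.

\begin{lemma}\label{gaps}
The set $s_w$ is an $\alpha$-chain. If $w$ is small, then $s\setminus s_w$ is the union of the gaps.
\end{lemma}

\begin{proof}
If $w$ is large, then $s_w$ is an initial segment of $s$, and (ii) holds for it because $K\wedge y\lhd y$. Let $w$ be small. Clearly $\Gamma_\infty$ misses $s_w$. If $y\in s_w$ is large and $z\in s_w$ precedes $y$, then $z\lhd w\wedge y$. Hence $w\wedge y\in s$ and $z\notin\Gamma_y$. So every gap misses $s_w$.

Suppose $z\in s$ lies in no gap. Let $y$ be the first large node of $s_w$ after $z$, or $\infty$ if there is none. As $z\notin\Gamma_y$, we have $w\wedge y\in s$ and $z<w\wedge y$. No large node lies strictly between these two, since the last such node would be $\lhd w\wedge y$, hence in $s_w$, contrary to the choice of $y$. Therefore $z\lhd w\wedge y$, and $z\in s_w$.

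Thus two consecutive nodes of $s_w$ are consecutive in $s$ unless the second is large. This gives (i) for $s_w$, and (ii) follows from Definition~\ref{small}(c).
\end{proof}

\begin{lemma}\label{amalgam}
Let $s,t$ be $\alpha$-chains and $w\in s$. Suppose $s_w\subseteq t$ and $z\lhd w$ for all $z\in t$. If $w$ is large, then $s\cup t$ is an $\alpha$-chain. If $w$ is small, there is an $\alpha$-chain $u\supseteq s\cup t$ such that each node of $u\setminus(s\cup t)$ can be written as $K\wedge v$, where
\begin{enumerate}
\item $K\in s$ is small, $v\in t$ is large, and $v\lhd K$;
\item for every large $y\in s\cap t$, if $K\wedge v\lhd y$, then $K\lhd y$ and $v\lhd y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is large, list $t$ and then the nodes of $s$ from $w$ on. A small node and the last large node before it are both in $t$ or both in $s$, so Remark~\ref{last} applies.

Let $w$ be small. Call a large $v\in t$ \emph{old} if $v\in s$, and \emph{new} otherwise. For old $v$ the gap $\Gamma_v$ is already defined. For new $v$, let $v^+$ be the first old node after $v$ in $t$, or $\infty$ if there is none. Since $v\lhd w\wedge v^+$, the gap $\Gamma_{v^+}$ begins with $w\wedge v^+$. Let $K_0\lhd\dots\lhd K_n$ be its longest initial segment consisting of small nodes. Then $v\in K_i$ for all $i$, and Definition~\ref{small}(c) gives
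\[
w\wedge v=K_0\wedge v\lhd K_1\wedge v\lhd\dots\lhd K_n\wedge v\lhd v.
\]
Let $\Gamma_v$ consist of those $K_i\wedge v$ that have height $\alpha$. They form a final segment of the sequence of meets.

To obtain $u$, list $t$, insert $\Gamma_v$ immediately before each large $v\in t$, and append $\Gamma_\infty$. By Lemma~\ref{gaps}, $u\supseteq s\cup t$. If a large $v$ has an immediate predecessor $z$ in $t$, then $z\lhd w\wedge v$, so $w\wedge v$ has height $\alpha$ and is the first node of $\Gamma_v$. The last node of $t$ is $\lhd w$. Hence $u$ satisfies (i), and (iii) is clear.

For (ii), let $K\in u$ be small, let $y$ be the last large node before $K$, and suppose $K\wedge y$ has height $\alpha$. There are three cases.
\begin{itemize}
\item $K\in t$. Then $y\in t$, so $K\wedge y\in t$.
\item $K\in\Gamma_v$, where $v$ is old or $\infty$. If $y\in s$, then $K\wedge y\in s$. Otherwise $y$ is new, $y^+=v$, and no large node of $\Gamma_v$ precedes $K$. So $K\wedge y\in\Gamma_y$.
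\item $K=K_i\wedge v\in\Gamma_v$, where $v$ is new. Then $y$ is the last large node of $t$ before $v$, and $K\wedge y=K_i\wedge y$. This node lies in $s$ if $y$ is old. If $y$ is new, it lies in $\Gamma_y$, because $y^+=v^+$.
\end{itemize}
So $u$ is an $\alpha$-chain, and (1) holds. For (2), suppose $v$ is new, $K_i\wedge v\in\Gamma_v$, and $K_i\wedge v\lhd y$ with $y$ old. Then $v<y$, so $v^+\le y$, and so $K_i<y$.
\end{proof}

The last lemma of this section relates different levels.

\begin{lemma}\label{largest}
Let $z$ be a node and $w$ a small node with $z\rest0\lhd w\rest0$. Suppose that for each $\alpha\in E\cap a(z)\cap a(w)$ some $\alpha$-chain contains both $z\rest\alpha$ and $w\rest\alpha$. Then there is a largest $\beta\in a(z)$ such that $z\rest\beta\lhd w\rest\beta$.
\end{lemma}

\begin{proof}
Let $\alpha\in a(z)$ be the supremum of these $\beta$. We may assume that $\alpha$ is a limit ordinal and $z\rest\beta\lhd w\rest\beta$ for all $\beta<\alpha$. Replace $z$ and $w$ by their restrictions to $\alpha$. We must show that $z\lhd w$. If $\cof(\alpha)>\omega$, this is Lemma~\ref{basic}(6), so let $\alpha\in E$.

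Since $\supp(z)\subseteq\supp(w)$, both nodes have height $\alpha$, and so they lie on an $\alpha$-chain $s$. If $K\in s$ and $z\rest0\lhd K\rest0$, then $z<K$, for otherwise restricting $s$ to $0$ would produce a $\lhd$-cycle. In particular $z<w$.

If $z\lhd w$ fails, then by Lemma~\ref{gaps} we have $z\in\Gamma_y$ for some large $y\in s_w$. As $z\lhd y$, Lemma~\ref{basic} gives $z\rest\beta\lhd(w\wedge y)\rest\beta$ for all $\beta<\alpha$. Hence $w\wedge y$ has height $\alpha$, belongs to $s$, and comes after $z$. This contradicts $z\in\Gamma_y$.
\end{proof}

\section{Main Forcing}

\begin{definition}
For a finite set $p$ of nodes and $\alpha\in E$, let
\[
p^\alpha=\{z\rest\alpha: z\in p\text{ and }z\text{ is active at }\alpha\}.
\]
The forcing $\PP$ consists of those $p$ such that $p^\alpha$ is an $\alpha$-chain for every $\alpha\in E$. We put $q\le p$ if $p^\alpha\subseteq q^\alpha$ for every $\alpha\in E$.
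\end{definition}

For Magidor models $N$ and countable models $M$, the singletons $\{N^*\}$ and $\{M^*\}$ are conditions. If $z\in p\in\PP$ and $\alpha\le\lambda$, then $\{z\rest\alpha\}$ is a condition and $p\le\{z\rest\alpha\}$. For $\alpha\le\lambda$, let $\PP_\alpha$ be the suborder of conditions whose nodes have height at most $\alpha$. Thus $\PP_\lambda=\PP$, and $\PP_\alpha\in V_\lambda$ for $\alpha<\lambda$.

\begin{lemma}\label{cc}
Each $\PP_\alpha$ is a complete suborder of $\PP$, and $\PP$ is $\lambda$-c.c.
\end{lemma}

\begin{proof}
For $p\in\PP$, the set $p\rest\alpha=\{z\rest\alpha:z\in p\}$ has the same chains as $p$ at levels up to $\alpha$, and empty chains above. If $q\in\PP_\alpha$ extends $p\rest\alpha$, then $p\cup q$ has the chains of $q$ up to $\alpha$ and those of $p$ above, so it is a common extension of $p$ and $q$. This proves the first claim.

If $\cof(\alpha)=\kappa$, then $\PP_\alpha=\bigcup_{\beta<\alpha}\PP_\beta$. So for any maximal antichain $A$, a closure argument yields $\alpha<\lambda$ such that $A\cap\PP_\alpha$ is maximal in $\PP_\alpha$. It is then maximal in $\PP$, and $A\subseteq\PP_\alpha$.
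\end{proof}

Suppose $p\le\{w\}$. For $\alpha\in E$ let
\[
p^\alpha_w=\{z\in p^\alpha:z\lhd w\rest\alpha\}.
\]
This is empty if $w$ is not active at $\alpha$, and it is always an $\alpha$-chain by Lemma~\ref{gaps}.

For a large node $y$, let $\PP(y)$ be the suborder of conditions all of whose nodes are $\lhd y$. For $p\le\{y\}$ put
\[
p|y=\{z|y:z\in p\text{ and }z\rest0\lhd y\}.
\]
Directly from the definitions, $(p|y)^\alpha=p^\alpha_y$ for all $\alpha\in E$. Hence $p|y\in\PP(y)$ and $p\le p|y$.

\begin{lemma}\label{merge}
Let $p\le\{w\}$ and $q\in\PP$. Suppose $z\lhd w$ for all $z\in q$, and $p^\alpha_w\subseteq q^\alpha$ for all $\alpha\in E$.
\begin{enumerate}
\item If $w$ is large, then $p\cup q$ is a condition.
\item If $w$ is small, then $p$ and $q$ have a common extension $u$ with the following property. If $y$ is large and $p,q\le\{y\}$, then every common extension of $p|y$ and $q|y$ extends $u|y$.
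\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in E$. If $w$ is not active at $\alpha$, then $q^\alpha=\emptyset$, and we put $u_\alpha=p^\alpha$. Otherwise Lemma~\ref{amalgam} applies to $p^\alpha$, $q^\alpha$ and $w\rest\alpha$, and we let $u_\alpha$ be the resulting chain. If $w$ is large, then $u_\alpha=(p\cup q)^\alpha$, which proves (1).

Let $w$ be small. We show that finitely many nodes generate all the $u_\alpha$. Consider a small $K\in p$ and a large $v\in q$ with $v\rest0\lhd K\rest0$. The chains $u_\alpha$ witness the hypothesis of Lemma~\ref{largest}, so there is a largest $\beta\in a(v)$ with $v\rest\beta\lhd K\rest\beta$. Put
\[
m(K,v)=(K\rest\beta)\wedge(v\rest\beta),
\]
and let $u$ consist of $p\cup q$ and all the nodes $m(K,v)$.

If $m(K,v)$ is active at $\alpha\in E$, then $\alpha\le\beta$ and both $v$ and $K$ are active at $\alpha$. So $m(K,v)\rest\alpha=(K\rest\alpha)\wedge(v\rest\alpha)$ lies in $u_\alpha$ by Definition~\ref{chain}(ii). Conversely, by Lemma~\ref{amalgam}(1), a node of $u_\alpha\setminus(p^\alpha\cup q^\alpha)$ has the form $(K\rest\alpha)\wedge(v\rest\alpha)$, where $K\in p$, $v\in q$, $\alpha\in a(v)$ and $v\rest\alpha\lhd K\rest\alpha$. It therefore equals $m(K,v)\rest\alpha$. Thus $u^\alpha=u_\alpha$ for all $\alpha\in E$, and $u$ is a common extension of $p$ and $q$.

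Now let $p,q\le\{y\}$ and $h\le p|y,q|y$. By Lemma~\ref{amalgam}(2), each node of $u^\alpha_y$ belongs to $p^\alpha_y\cup q^\alpha_y$ or is a meet of two members of this set. Since $h^\alpha$ is an $\alpha$-chain including $p^\alpha_y\cup q^\alpha_y$, it includes $u^\alpha_y$.
\end{proof}

\begin{corollary}\label{large}
Let $y$ be large. If $p\le\{y\}$ and $q\in\PP(y)$ extends $p|y$, then $p\cup q$ is a condition. Consequently, if $G$ is $V$-generic over $\PP$ and $\{y\}\in G$, then $G\cap\PP(y)$ is $V$-generic over $\PP(y)$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{merge}(1). It shows that dense subsets of $\PP(y)$ are predense below $\{y\}$. Also $G\cap\PP(y)$ is directed: if $p\in G$ extends $\{y\}$ and $q_0,q_1\in\PP(y)$, then $p|y\in G$ extends $q_0$ and $q_1$.
\end{proof}

We turn to countable models. This is where the choice of $E$ is used.

\begin{lemma}\label{countable}
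Let $M$ be a countable model and $p\le\{M^*\}$. There is $r\in\PP\cap M$ such that $p^\alpha_{M^*}\subseteq r^\alpha$ for all $\alpha\in E$. Hence Lemma~\ref{merge}(2) applies to $p$, $M^*$ and any $q\le r$ in $M$.
\end{lemma}

\begin{proof}
For each $z\in p$ with $z\rest0\lhd M^*\rest0$, Lemma~\ref{largest} gives a largest $\beta_z\in a(z)$ such that $z\rest\beta_z\in M^*\rest\beta_z$. Choose $z'\in M^*$ with $z'\rest\beta_z=z\rest\beta_z$. Let $\gamma_z$ be the least ordinal of $M$ with $\gamma_z\ge\beta_z$. Replacing $z'$ by $z'\rest\gamma_z$, we may assume that $\hgt(z')\le\gamma_z$. Let $r$ be the finite set of all these $z'$. Then $r\in M$.

If $z\in p$ is active at $\alpha\in E$ and $z\rest\alpha\lhd M^*\rest\alpha$, then $\alpha\le\beta_z$, so $z\rest\alpha=z'\rest\alpha\in r^\alpha$. Thus $p^\alpha_{M^*}\subseteq r^\alpha$ for all $\alpha\in E$.

Now suppose $\alpha\in E\cap M$ and $z'$ is active at $\alpha$. Then $\alpha\le\gamma_z$, so $M\cap\alpha\subseteq\beta_z$. Since $\alpha\in E\cap M$, the set $M\cap\alpha$ is cofinal in $\alpha$, and hence $\alpha\le\beta_z$. So $z'\rest\alpha=z\rest\alpha\in p^\alpha_{M^*}$. We have shown that $r^\alpha$ is the $\alpha$-chain $p^\alpha_{M^*}$ for every $\alpha\in E\cap M$. By elementarity, $r^\alpha$ is an $\alpha$-chain for every $\alpha\in E$.
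\end{proof}

\begin{proposition}\label{proper}
Let $p\in\PP$.
\begin{enumerate}
\item If $M$ is a countable model and $p\in M$, then $p$ is compatible with $\{M^*\}$. Moreover, $\{M^*\}$ forces that $M[\dot G]\cap V=M$.
\item If $N$ is a Magidor model for which $N^*$ is defined and $p\in N$, then $p\cup\{N^*\}$ is a condition.
\item $\PP$ preserves $\omega_1$ and the regularity of $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The nodes of $p$ are $\lhd M^*$ in (1), and $\lhd N^*$ in (2) by Lemma~\ref{inN}. So compatibility follows from Lemma~\ref{merge}, applied to the singleton and $p$. If $D\in M$ is dense in $\PP$, then $D\cap M$ is predense below $\{M^*\}$ by Lemma~\ref{countable}. This completes (1) and shows that $\PP$ is proper.

Let $\dot f$ name a function from some $\mu<\kappa$ to $\kappa$. Take a Magidor $N\prec H_\theta$, with $\theta$ large, containing $\lambda,\PP,p,\mu$ and $\dot f$. Then $\PP(N^*)=\PP\cap N$ by Lemma~\ref{inN}. By Corollary~\ref{large} and (F1), $p\cup\{N^*\}$ forces that the range of $\dot f$ is included in $N\cap\kappa$.
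\end{proof}

Let $G$ be $V$-generic over $\PP$. We write $G_\alpha=G\cap\PP_\alpha$ and $G^\beta=\bigcup\{p^\beta:p\in G\}$. Any finitely many nodes of $G^\beta$ lie on a $\beta$-chain included in $G^\beta$.

\begin{proposition}\label{generic-chain}
Let $\kappa<\theta<\lambda$ and $\beta=\theta+1$. The large nodes of $G^\beta$ form a $\lhd$-increasing sequence $(y_\xi:\xi<\kappa)$. In $V[G]$, the sets $x_\xi=x_{y_\xi}$ satisfy:
\begin{enumerate}
\item $\bigcup_{\xi<\kappa}x_\xi=V_\beta$;
\item $|x_\xi|\le\omega_1$ for all $\xi$;
\item $x_\xi=\bigcup_{\eta<\xi}x_\eta$ whenever $\xi$ has uncountable cofinality.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $p\in\PP$ and $b\in V_\beta$, take a Magidor $N\prec H_\lambda$ containing $p$, $b$ and $\theta$. Then $p\cup\{N^*\}$ is a condition and $N^*$ is active at $\beta$. By density, the supports of the large nodes of $G^\beta$ cover $V_\beta$. These nodes are linearly ordered by $\lhd$, and the ordinals $\delta_y=x_y\cap\kappa$ increase strictly along them. So their order type is $\kappa$, and (1) holds. Next we claim:
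\begin{itemize}
\item[$(*)$] if $\eta<\xi$ and $b\in x_\xi$, then there is a small $K\in G^\beta$ such that $y_\eta\lhd K\lhd y_\xi$ and $(0,1,\{b\})\in K$.
\end{itemize}
Indeed, given $p$ with $y_\eta,y_\xi\in p^\beta$, take a countable model $M$ containing $p$, $b$ and $\beta$, and let $u\le p,\{M^*\}$. The node $K=(M^*\rest\beta)\wedge y_\xi$ has $y_\eta$ and $(0,1,\{b\})$ as elements. In particular it has height $\beta$, so $K\in u^\beta$. The claim follows by density.

No large node of $G^\beta$ lies between $y_\xi$ and $y_{\xi+1}$. Hence the small nodes $K\in G^\beta$ with $y_\xi\lhd K\lhd y_{\xi+1}$ are linearly ordered by $\in$, and so by inclusion. They are countable, so their union has size at most $\omega_1$. By $(*)$, $|x_{\xi+1}|\le\omega_1$. This gives (2).

For (3), let $b\in x_\xi$ and take $K$ as in $(*)$, with $\eta=0$. Since $K$ is countable, there is $\eta<\xi$ such that $y_\zeta\notin K$ for all $\zeta\in[\eta,\xi)$. Consider a $\beta$-chain in $G^\beta$ containing $K$, $y_\eta$ and $y_\xi$. If $y_\eta$ preceded $K$, then the last large node before $K$ would be some $y_\zeta$ with $\zeta\in[\eta,\xi)$, and it would belong to $K$. So $K$ precedes $y_\eta$. Therefore $K\lhd y_\eta$ and $b\in x_\eta$.
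\end{proof}

\begin{corollary}\label{cardinals}
In $V[G]$, $\omega_1=\omega_1^V$, $\kappa=\omega_2$ and $\lambda=\omega_3$.
\end{corollary}

\begin{proof}
The cardinals $\omega_1$, $\kappa$ and $\lambda$ are preserved by Proposition~\ref{proper} and Lemma~\ref{cc}. By Proposition~\ref{generic-chain}, ordinals below $\kappa$ have size at most $\omega_1$, and ordinals below $\lambda$ have size at most $\kappa$.
\end{proof}

\section{Guessing Models in $V[G]$}

We continue to write $G$ for a $V$-generic filter over $\PP$.

\begin{proposition}\label{approx}
Suppose $y$ is large, $\{y\}\in G$, and $H=G\cap\PP(y)$. Then $(V[H],V[G])$ has the approximation property.
\end{proposition}

\begin{proof}
Otherwise some $p_0\le\{y\}$ forces that $\dot X$ is a set of ordinals outside $V[\dot H]$ whose intersection with each countable set of $V$ lies in $V[\dot H]$. Take a countable model $M\prec H_\chi$, with $\chi$ large, containing $y$, $p_0$ and $\dot X$. Find $p\le p_0,\{M^*\}$ and a $\PP(y)$-name $\dot Y$ such that $p$ forces $\dot X\cap M=\dot Y^{\dot H}$. Let $r\in M$ be given by Lemma~\ref{countable}. Since $y\in M^*$ and $p\le\{y\}$, we have $r\le\{y\}$. As $p$ and $r$ are compatible, we may assume that $G$ contains both.

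The set
\[
\{\xi:\text{some }q\le r\text{ with }q|y\in H\text{ forces }\xi\in\dot X\}
\]
belongs to $V[H]$ and includes $\dot X^G$, so it has an element $\xi\notin\dot X^G$. Thus there are $\xi$ and $q_0,q_1\le r$ such that $q_0|y,q_1|y\in H$, $q_0\Vdash\xi\notin\dot X$ and $q_1\Vdash\xi\in\dot X$. Since $M[G]\prec H_\chi[G]$ and $M[G]\cap V=M$, we can find such $\xi,q_0,q_1$ in $M$.

For $i<2$, let $u_i\le p,q_i$ be given by Lemma~\ref{merge}(2). Choose $h\in H$ that extends $p|y$, $q_0|y$ and $q_1|y$ and decides $\xi\in\dot Y$ in $\PP(y)$. Then $h\le u_i|y$, so $h\cup u_i$ is a condition by Corollary~\ref{large}. The two conditions $h\cup u_i$ extend both $p$ and $h$, so they decide $\xi\in\dot X$ in the same way. This is impossible, since $h\cup u_i\le q_i$.
\end{proof}

\begin{lemma}\label{guess}
Let $\alpha\le\lambda$, and let $\theta>\kappa$ be regular with $V_\alpha,\PP_\alpha\in H_\theta$. Suppose $N\prec H_\theta$ is Magidor, $\PP_\alpha\in N$, and $\{y\}\in G$ for some $y$ of the form $(N\cap\kappa,\nu,N\cap V_\alpha)$. Then in $V[G]$ the model $N[G_\alpha]\prec H_\theta[G_\alpha]$ has size $\omega_1$ and $N[G_\alpha]\cap\omega_2=N\cap\kappa$. Moreover, $N[G_\alpha]$ is guessing, and so is every isomorphic copy of it that is elementary in a transitive model.
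\end{lemma}

\begin{proof}
By Lemma~\ref{inN}, $\PP(y)=\PP_\alpha\cap N$. So $H=G_\alpha\cap N$ is $V$-generic over this poset by Corollary~\ref{large}. By (F1), $N[G_\alpha]$ has the same ordinals as $N$ and is isomorphic to $H_{\bar\theta}^{V[H]}$, where $\bar\theta$ is regular in $V[H]$. Its size is $\omega_1$ because $\omega_1\subseteq N$ and $|N|<\kappa$. Now apply Proposition~\ref{approx} and Lemma~\ref{criterion}.
\end{proof}

\begin{proposition}\label{filtration}
Let $\alpha<\lambda$, and let $\theta\in(\kappa,\lambda)$ be regular in $V$ with $V_\alpha,\PP_\alpha\in H_\theta$. In $V[G]$, the model $H_\theta[G_\alpha]$ is the union of an increasing chain $(M_\xi:\xi<\omega_2)$ of models $N[G_\alpha]$ as in Lemma~\ref{guess}. The chain is continuous at cofinality $\omega_1$, and the ordinals $M_\xi\cap\omega_2$ are strictly increasing.
\end{proposition}

\begin{proof}
Let $y_\xi$ and $x_\xi$ be as in Proposition~\ref{generic-chain}, and put $N_\xi=x_\xi\cap H_\theta$. Each $y_\xi$ equals $N^*\rest(\theta+1)$ for some Magidor $N\prec H_\lambda$. Since $y_\xi$ has height $\theta+1$, we have $\theta\in N$. Therefore $N_\xi=N\cap H_\theta$ is a Magidor submodel of $H_\theta$.

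The $N_\xi$ increase, are continuous at cofinality $\omega_1$, and have union $H_\theta$. After discarding an initial segment, we may assume that all of them contain $\PP_\alpha$. The node $y_\xi\rest\alpha$ has the form $(N_\xi\cap\kappa,\nu,N_\xi\cap V_\alpha)$, and $\{y_\xi\rest\alpha\}\in G$. So Lemma~\ref{guess} applies, and $M_\xi=N_\xi[G_\alpha]$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We force with $\PP$. The cardinals are as stated by Corollary~\ref{cardinals}.

\emph{The principle $\GM(\omega_2,\omega_1)$.} Let $\theta>\lambda$ be regular, $p\in\PP$, and let $\dot F$ name a function $[H_\theta[G]]^{<\omega}\to H_\theta[G]$. Take a Magidor $N\prec H_\theta$ that contains $\lambda$, $\PP$ and $p$ and is closed under the function given by (F2). By Lemma~\ref{guess} with $\alpha=\lambda$, the condition $p\cup\{N^*\}$ forces that $N[G]$ is a guessing elementary submodel of $H_\theta[G]$ of size $\omega_1$ with $N[G]\cap\omega_2\in\omega_2$. This model is closed under $\dot F^G$.

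\emph{The principle $\FS(\omega_2,\omega_1)$.} Let $X\in H_{\omega_3}^{V[G]}$. It is coded by a bounded subset of $\lambda$, so by Lemma~\ref{cc} it belongs to $H_\theta[G_\alpha]$ for some $\alpha$ and $\theta$ as in Proposition~\ref{filtration}. Let $\mathcal G$ consist of those $M_\xi$ that have $X$ as an element. This is a final segment of the chain, so $\{M\cap\omega_2:M\in\mathcal G\}$ is $\omega_1$-closed and unbounded.

\emph{The principle $\GM^+(\omega_3,\omega_1)$.} Assume that $\lambda$ is supercompact, and let $\theta$ and $\dot F$ be as above. Take a $\lambda$-Magidor $W\prec H_\theta$ that contains $\kappa$ and $\PP$ and is closed under the function given by (F2). Let $\pi:W\to H_{\bar\theta}$ be its collapse, and let $\bar\lambda=W\cap\lambda$. Then $\kappa<\bar\lambda<\bar\theta<\lambda$, $\bar\lambda$ is inaccessible, and $W\cap V_\lambda=V_{\bar\lambda}$. A node has height at most $\bar\lambda$ if and only if it lies in $V_{\bar\lambda}$, so
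\[
\pi(\PP)=\PP\cap W=\PP_{\bar\lambda}.
\]
By Lemma~\ref{cc} and (F1), $W[G]\cap\omega_3=\bar\lambda$ and there is an isomorphism $j:H_{\bar\theta}[G_{\bar\lambda}]\to W[G]$.

Apply Proposition~\ref{filtration} to $\bar\lambda$ and $\bar\theta$. The models $j[M_\xi]$ are elementary in $H_\theta[G]$, so they are guessing by Lemma~\ref{guess}. They have size $\omega_1$ and form an increasing chain of length $\omega_2$, continuous at cofinality $\omega_1$, whose union is $W[G]$. Hence $W[G]$ is a strongly guessing elementary submodel of $H_\theta[G]$ that is closed under $\dot F^G$.
\end{proof}

\begin{remark}
In \cite{MV2} the chain witnessing that a model is strongly guessing is required to be $\in$-increasing. Our chains have this property. For $\eta<\xi$, the set $N_\eta$ is a subset of $N_\xi$ of size less than $N_\xi\cap\kappa$. So $N_\eta\in N_\xi$, and therefore $M_\eta\in M_\xi$ and $j[M_\eta]=j(M_\eta)\in j[M_\xi]$.
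\end{remark}

\end{document}
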